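\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The isotopy classification of integral submanifolds of jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'A. del Pino and L. Toussaint brought wrinkling to jet spaces of arbitrary order, with the aim of classifying the embeddings tangent to the Cartan distribution. In the contact case these are the legendrians, which display rigidity. In other jet spaces they expected more flexibility, but their methods need the singularities of tangency to have corank one.

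This paper classifies integral embeddings with no hypothesis on their singularities. Consider $r$-jets of sections of a submersion $Y\to X$ with $\ell$-dimensional fibres, where $\dim X\geq 3$ and $r+\ell\geq4$. For a closed manifold $M$ of the same dimension as $X$, we prove that isotopy classes of integral embeddings of $M$ correspond bijectively to homotopy classes of maps $M\to Y$.

For maps between Euclidean spaces we prove, in addition, that the space of integral embeddings is highly connected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Integral submanifolds}

Let $Y\to X$ be a submersion with $n$-dimensional base and $\ell$-dimensional fibres. A map into the jet space $J^r(Y)$ is \emph{integral} if it is tangent to the Cartan distribution. Its projections to $Y$ and to $X$ are its \emph{front} and its \emph{base map}. The first examples are the holonomic lifts $j^rs$ of sections. R. Thom \cite{Th} proposed to treat all integral maps of $n$-manifolds as generalised solutions of differential relations, and M. Gromov \cite[Section 4.3]{Gr} constructed such maps with folds.

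We ask when two integral embeddings of a closed $n$-manifold are \emph{isotopic}, that is, joined by a smooth path of integral embeddings. If $r=\ell=1$ this is the classification of legendrians, which homotopy theory does not govern \cite{Ch,EES}. There, an $h$-principle holds only for special families, such as the loose legendrians of E. Murphy \cite{Mu}. For regular curves in the other jet spaces the $h$-principle does hold, by work of Casals and del Pino \cite{CP} and of Mart\'inez-Aguinaga and del Pino \cite{MP}.

For $n>1$, this question is the stated motivation of del Pino and Toussaint \cite[Subsection 1.6]{PT}; see also \cite{To}. They use wrinkling to construct integral embeddings close to any formal section, and they predict that non-contact jet spaces are more flexible than contact ones. The prediction needs proof: Fern\'andez, del Pino and Zhou \cite{FPZ} have since found rigidity in other distributions of higher corank.

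\subsection{Singularities of tangency}

The \emph{corank} of an integral immersion at a point is the dimension of the kernel of the differential of its base map. In corank one the immersion is locally a family of curves, and these can be deformed freely. The results of \cite{PT}, and those announced there, stay within this case. Higher coranks are left as an open problem.

The difficulty is that integrality is an overdetermined condition, so no transversality theorem puts the singularities in normal form. Points of corank two can survive every small perturbation (Proposition \ref{prop:stable}), and the base map may even be constant on an open set. A classification has to accept these singularities as they come.

\subsection{The classification}

Our main result does so. It says that the homotopy class is the only invariant:

\begin{theorem}\label{thm:main}
Suppose that $n\geq3$ and $r+\ell\geq4$. Let $M$ be a closed $n$-manifold. Then:
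\begin{itemize}
\item[a.] Every continuous map $M\to Y$ is a $C^0$-limit of fronts of integral embeddings $M\to J^r(Y)$.
\item[b.] Two integral embeddings $M\to J^r(Y)$ are isotopic if and only if their fronts are homotopic.
\end{itemize}
The same holds for $n=2$ if, in addition, $\ell\geq2$.
\end{theorem}

A relative version of (a) is stated as Theorem \ref{thm:extension}. From (b) we obtain a simplification of singularities, to be compared with the theorem of D. \'Alvarez-Gavela for legendrians \cite{AG}:

\begin{corollary}
In the setting of Theorem \ref{thm:main}, suppose that $X$ is closed. An integral embedding $X\to J^r(Y)$ whose front is homotopic to a smooth section $s$ is isotopic to $j^rs$. In particular, all its singularities of tangency can be removed.
\end{corollary}

Not even the Maslov class survives. It distinguishes infinitely many embeddings as long as the corank stays at most one (Proposition \ref{prop:maslov}), but it can change when higher singularities are crossed.

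\subsection{Euclidean jet spaces}

In Euclidean space we can also treat families:

\begin{theorem}\label{thm:euclid}
Let $M$ be a closed $n$-manifold and set $N=\ell\binom{n+r-1}{r}$. If $d\leq N-2n-2$, then every smooth family of integral embeddings $M\to J^r(\R^n,\R^\ell)$ parametrised by the sphere $S^d$ extends to a smooth family parametrised by the ball it bounds.
\end{theorem}

For instance, any two integral embeddings of $M$ into $J^2(\R^n,\R)$ are isotopic once $n\geq4$.

\subsection{Making singularities worse}

We do not simplify the singularities we are given. We make them as degenerate as possible. The rescaling $(x,y)\mapsto(tx,t^ry)$ fixes the derivatives of order $r$. As $t\to0$, it crushes an integral submanifold into a single fibre of $J^r\to J^{r-1}$. Every map into this fibre is integral, so the differential constraint disappears. Outside the contact case the fibre is usually large enough for Whitney's unknotting theorem to apply. This proves Theorem \ref{thm:euclid}.

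A general base cannot be crushed, and an integral map with arbitrary singularities cannot be cut off along an arbitrary hypersurface. We localise the rescaling over a ball by stretching a neck along its boundary. With a suitable twist of the neck, the limit is still a smooth embedding. This gives both existence and uniqueness over a ball, for arbitrary boundary data. Theorem \ref{thm:main} is then assembled cell by cell.

Wenger and Young \cite{WY} also use dilations and an induction over skeleta, in order to extend Lipschitz maps into jet spaces. They use the Carnot dilations, which shrink all the coordinates.

\subsection{Organisation of the paper}

Section \ref{sec:jets} collects facts about integral maps and their slices. General position and Theorem \ref{thm:euclid} are in Section \ref{sec:gp}. The neck construction, which is the main ingredient, is in Section \ref{sec:necks}. It does not apply to some low-dimensional cells, which we treat in Section \ref{sec:low}. Theorem \ref{thm:main} is proven in Section \ref{sec:global}. Section \ref{sec:higher} explains why higher singularities cannot be avoided.

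\subsection{What remains open}

Theorem \ref{thm:main} omits two non-contact families, $(r,\ell)=(1,2)$ and $(2,1)$, as well as surfaces with $\ell=1$. Theorem \ref{thm:euclid} covers part of these over Euclidean space only. We do not determine the higher homotopy groups over a general base.

\begin{remark}
Our isotopies pass through embeddings whose base map is constant on open sets. They therefore leave the class of multi-sections of \cite{PT}, which are graphical over a dense set. Isotopy within that class is a different problem, and we do not address it. \hfill$\triangle$
\end{remark}

\section{Jet spaces}\label{sec:jets}

Maps and families are smooth unless we say otherwise. We will slice the base, so we denote its dimension by $m$ until Section \ref{sec:global}. The domain of an integral map has the dimension of the base. We write $f$ for the base map of an integral map $\phi$. A \textbf{fibre component} is a connected component of a fibre of $f$.

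\subsection{Local coordinates}

Set $B=\R^m$ and $F=\R^\ell$, and fix a non-zero vector $e\in F$. A \textbf{fibred chart} identifies an open subset of $Y$ with $U\times F$, over an open set $U\subset X$.

A map into $J^r(B,F)$ is a tuple $\phi=(f,z^0,\dots,z^r)$, where $z^i$ takes values in the space $\Sym^i(B,F)$ of symmetric $i$-linear maps. It is integral if $dz^i(w)=\iota_{df(w)}z^{i+1}$ for all $i<r$ and all tangent vectors $w$. Differentiating the last of these equations gives
\begin{equation}\label{eq:isotropy}
\iota_{df(v)}\,dz^r(w)=\iota_{df(w)}\,dz^r(v).
\end{equation}
An integral map is an immersion if and only if $(f,z^r)$ is. Integral maps with a common base map can be added. They can also be multiplied by functions on the base, using the Leibniz rule.

\subsubsection{Vertical maps and dilations}

We identify $V=\Sym^r(B,F)$ with the fibre of $J^r(B,F)\to J^{r-1}(B,F)$ over the origin. Every map into $V$ is integral; we call it \textbf{vertical}. The \textbf{dilations} are
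\[
\delta_t(x,z^0,\dots,z^r)=(tx,\,t^rz^0,\,t^{r-1}z^1,\dots,z^r),\qquad t\geq0 .
\]
For $t>0$ this is the symmetry induced by $(x,y)\mapsto(tx,t^ry)$. The map $\delta_0$ is the projection to $V$.

\subsubsection{Dimensions}

Write $N_m=\dim V=\ell\binom{m+r-1}{r}$. The fibres of $J^r(B,F)\to B$ have dimension $N_{m+1}$.

\begin{lemma}\label{lem:numbers}
Suppose that $r+\ell\geq4$. Then $N_{m+1}\geq2m+2$ for all $m\geq1$. If $m\geq3$, or if $m=2$ and $\ell\geq2$, then
\begin{equation}\label{eq:range}
N_m\geq2m+2\qquad\text{and}\qquad N_{m-1}\geq2m-2 .
\end{equation}
\end{lemma}
\begin{proof}
The number $N_m$ increases with $r$ and $\ell$. For $(r,\ell)=(1,3),(2,2),(3,1)$ it equals $3m$, $m(m+1)$ and $m(m+1)(m+2)/6$, and the claims can be checked directly.
\end{proof}

\subsection{Fibre components}

\begin{lemma}\label{lem:fibres}
The projection of an integral map to $J^{r-1}(Y)$ is constant on each fibre component.
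\end{lemma}
\begin{proof}
Work in a fibred chart and fix $x\in B$ and $i<r$. The function $z^i-\iota_{f-x}z^{i+1}$ has differential $-\iota_{f-x}dz^{i+1}$. Along $f^{-1}(x)$ this differential vanishes, and the function equals $z^i$. By Sard's theorem, each coordinate of $z^i$ takes a null set of values on $f^{-1}(x)$. Hence each point in the image of $f^{-1}(x)$ in $J^{r-1}(Y)$ lies in arbitrarily small boxes whose boundary misses that image. The image is thus totally disconnected.
\end{proof}

\subsection{Slices}

Let $X'\subset X$ be a submanifold transverse to $f$. Restricting jets to $X'$ gives an integral map $f^{-1}(X')\to J^r(Y|_{X'})$, the \textbf{slice} over $X'$. An integral map can be rebuilt from a family of slices. When the slices are curves, this is the lifting statement of \cite[Subsection 5.4]{PT}.

\begin{lemma}\label{lem:families}
Let $T\subset\R^q$ be open, and let $(\psi_t)_{t\in T}$ be a family of integral maps $H\to J^r(X',F)$. There is a unique integral map $\Psi:H\times T\to J^r(X'\times T,F)$ that preserves the coordinate $t$ and has slices $\psi_t$. It depends locally on the family. It is an immersion if and only if all the $\psi_t$ are, and it is injective if all the $\psi_t$ are.
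\end{lemma}
\begin{proof}
We can add one parameter at a time, so assume $q=1$. Choose coordinates on $X'$ and let $\gamma$ be the base map of $\psi_t$. Write $z^{J,i}$ for the component of $\Psi$ with multi-index $J$ along $X'$ and $i$ derivatives along $t$. The $z^{J,0}$ are given. Integrality in the $t$-direction is the recursion
\begin{equation}\label{eq:recursion}
z^{J,i+1}=\partial_tz^{J,i}-\sum_az^{J+a,i}\,\partial_t\gamma_a,\qquad |J|+i<r .
\end{equation}
This proves uniqueness and locality. Integrality along $H$ reads $d_Hz^{J,i}=\sum_bz^{J+b,i}d_H\gamma_b$, and it holds for $i=0$. If it holds for $i$, apply $d_H$ to \eqref{eq:recursion}. The terms containing $d_H\partial_t\gamma_a$ cancel, leaving
\[
d_Hz^{J,i+1}=\sum_b\Big(\partial_tz^{J+b,i}-\sum_az^{J+a+b,i}\partial_t\gamma_a\Big)d_H\gamma_b=\sum_bz^{J+b,i+1}d_H\gamma_b .
\]
So $\Psi$ is integral.

Suppose that $d\psi_t(w)=0$. Then the tensor $dz^r(w)$ restricts to zero on $TX'$. By \eqref{eq:isotropy} it is annihilated by $df(\partial_t)$, which is transverse to $X'$. It therefore vanishes, and $d\Psi(w)=0$. The other implications are immediate.
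\end{proof}

In particular, slices of immersions are immersions. Slicing forgets derivatives, so it may create double points. Generically it does not:

\begin{lemma}\label{lem:genericSlices}
Let $\phi$ be an injective integral immersion, and let $t:X\to\R^q$ be a submersion. For a dense set of values, the level set of $t$ is transverse to $f$ and the slice over it is injective.
\end{lemma}
\begin{proof}
By iteration we may assume $q=1$. Almost every value is regular for $t\circ f$. Consider two regular points whose fronts lie in a common fibred chart. Near them, use coordinates $(u,t)$ and $(u',t)$ and the notation of the previous proof. Countably many such pairs of charts suffice.

Let $\Delta_i$ be the set of triples $(u,u',t)$ such that $\gamma$, and all the $z^{J,i'}$ with $i'\leq i$, agree at the two points. Double points of slices lie in $\Delta_0$, while $\Delta_r$ is the diagonal. For $|J|+i<r$ set
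\[
G=z^{J,i}(u,t)-z^{J,i}(u',t)-\sum_az^{J+a,i}(u,t)\big(\gamma_a(u,t)-\gamma_a(u',t)\big).
\]
Along $\Delta_i$ we have $G=0$ and, by integrality,
\[
dG=\big(z^{J,i+1}(u,t)-z^{J,i+1}(u',t)\big)\,dt .
\]
So at a point of $\Delta_i\setminus\Delta_{i+1}$, some component $G'$ of some $G$ has differential a non-zero multiple of $dt$. That point is critical for $t$ on the hypersurface $\{G'=0,\ dG'\neq0\}$. By Sard's theorem, $t(\Delta_0\setminus\Delta_r)$ is a null set.
\end{proof}

\section{General position}\label{sec:gp}

Suppose that we want to remove a compact set of bad points from a manifold. Suppose that these points satisfy, locally, more equations than the dimension of the manifold, and that at each of them some deformations change the equations with full rank. Then finitely many deformations suffice for all the points. By Sard's theorem, almost every small combination of them removes the bad set. We refer to this argument as \emph{counting dimensions}.

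It yields Whitney's theorem: a $d$-dimensional family of maps from a compact $m$-manifold into $\R^N$ can be perturbed into embeddings if $N>2m+d$. This holds relative to a closed set near which the maps are already embeddings.

\subsection{Shifts}

Let $\phi:M\to J^r(Y)$ be integral, with $M$ compact, and let $C$ be a component of $f^{-1}(x)$. In a compact space, a component is the intersection of the open and closed sets containing it. So $C$ has arbitrarily small neighbourhoods $O\subset M$ whose frontier misses $f^{-1}(U)$, for some ball $U$ around $x$.

Take a complete vector field on $Y$ that is tangent to the fibres and supported over $U$. Apply its flow to $\phi|_O$, leaving the rest of $\phi$ unchanged. We call this deformation a \textbf{shift} at $C$. It preserves integrality and the base map. In a fibred chart, it adds to $\phi$ near $C$ the jet of an arbitrary function $h:B\to F$. In a family, $O$ and $U$ serve for all nearby parameters, so we can cut off the vector field in the parameter.

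\subsection{The statement}

\begin{proposition}\label{prop:gp}
Let $(\phi_k)_{k\in K}:M\to J^r(Y)$ be integral immersions, with $M$ and $K$ compact and $\dim K=d$. Let $A\subset K\times M$ be a closed union of fibre components, and write $A_k\subset M$ for its part over $k$.
\begin{itemize}
\item[a.] Suppose that $N_{m+1}>2m+d$, and that each $\phi_k$ is injective on $A_k$ and on each fibre component. Then arbitrarily small shifts, supported away from $A$, turn all the $\phi_k$ into embeddings.
\item[b.] Suppose that $Y=B\times F$, that $N_m>2m+d$, and that the $\phi_k$ are embeddings. Let $\nu_k:M\to V$ be a family that equals $z^r\circ\phi_k$ outside $A_k$, is immersive at the points of $A_k$, and is injective on $A_k$. Then arbitrarily small shifts, supported away from $A$ and applied to both $\phi_k$ and $\nu_k$, turn all the $\nu_k$ into embeddings.
\end{itemize}
\end{proposition}
\begin{proof}
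(a) As the maps are immersions, the triples $(k,p,p')$ with $p\neq p'$ and $\phi_k(p)=\phi_k(p')$ form a compact set. For such a triple we may assume $p\notin A_k$. The two points lie in different fibre components. So shifts at the component of $p$ fix $\phi_k(p')$ and move $\phi_k(p)$ in all $N_{m+1}$ directions of the fibre over $X$. Now count dimensions.

(b) Consider the unit vectors $w$ with $d\nu_k(w)=0$. They are based outside $A_k$, and $df(w)\neq0$ because $\phi_k$ is an immersion. A shift by $h$ changes $d\nu_k(w)$ by $\iota_{df(w)}\partial^{r+1}h$, which is an arbitrary element of $V$. Since $N_m>2m-1+d$, we can make the $\nu_k$ immersions.

Next, suppose that $\nu_k(p)=\nu_k(p')$, with $p\neq p'$ and $p\notin A_k$. If the two points were in the same fibre component, Lemma \ref{lem:fibres} would give $\phi_k(p)=\phi_k(p')$. Hence shifts at the component of $p$ change $\nu_k(p)-\nu_k(p')$ arbitrarily, and we count dimensions again.
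\end{proof}

\subsection{Proof of Theorem \ref{thm:euclid}}

By Proposition \ref{prop:gp}(b), with $A$ empty, a small deformation of the family makes all the maps $z^r\circ\phi_k$ embeddings. Then $\delta_t\circ\phi_k$ is an integral embedding for every $t\in[0,1]$. At $t=0$ we have a sphere of embeddings $M\to V$. Since $N>2n+d+1$, Whitney's theorem extends it to a ball of embeddings into $V$, and all of these are integral. \hfill$\Box$

\section{Necks}\label{sec:necks}

We now localise the previous argument. Let $D\subset B$ be the closed unit ball and $S$ its boundary.

\subsection{The statement}

\begin{definition}
Let $M$ be compact. An integral map $M\to J^r(D,F)$ is \textbf{neat} if $f^{-1}(S)=\partial M$, the map $f$ is transverse to $S$, and the slice over $S$ is an embedding. A \textbf{neat germ} is a germ along $\partial M$ of an integral map with these properties.
\end{definition}

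\begin{proposition}\label{prop:ball}
Suppose that $m\geq2$ and that \eqref{eq:range} holds. Then:
\begin{itemize}
\item[a.] Every neat germ extends to a neat integral embedding of $M$.
\item[b.] Two neat integral embeddings with the same germ along $\partial M$ are isotopic through neat integral embeddings, relative to a neighbourhood of $\partial M$.
\end{itemize}
\end{proposition}

\subsection{Cones}

Over $B\setminus\{0\}$ we use \textbf{cylindrical coordinates}
\[
\tau=\log|x|,\qquad \theta=x/|x|\in S,\qquad \eta=y/|x|^r .
\]
In them, the dilations are the translations in $\tau$.

Let $H$ be a closed $(m-1)$-manifold and $\psi:H\to J^r(S,F)$ an integral map, with base map $\gamma$. If $\psi(u)$ is the jet of $\eta:S\to F$, set
\[
Z^i(u)=\partial^i\big(|x|^r\eta(x/|x|)\big)\big|_{x=\gamma(u)}\in\Sym^i(B,F).
\]
By Lemma \ref{lem:families}, the family equal to $\psi$ for all $\tau$ defines an integral map, the \textbf{cone} over $\psi$. It is given by $f=|x|\gamma$ and $z^i=|x|^{r-i}Z^i$. Applying \eqref{eq:isotropy} to $\partial_\tau$ and to $w\in TH$ yields
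\begin{equation}\label{eq:cone}
\iota_\gamma\, dZ^r(w)=0 .
\end{equation}

\begin{lemma}\label{lem:goodSlice}
Suppose that \eqref{eq:range} holds and that $\psi$ is an embedding. After adding to $\psi$ the jet of a suitable function $h:S\to F$, the map $Z^r:H\to V$ is an embedding.
\end{lemma}
\begin{proof}
For fixed $\theta$, the linear map $j^r_\theta\eta\mapsto\partial^r(|x|^r\eta)(\theta)$ is an isomorphism onto $V$. It is injective by Euler's identity for homogeneous functions, and it is surjective because we may take $|x|^r\eta$ to be a polynomial. Hence $(\gamma,Z^r)$ is an embedding.

By \eqref{eq:cone}, $dZ^r(w)$ lies in the bundle $\ker\iota_\gamma\subset V$, which has rank $N_{m-1}$. If it vanishes for a unit vector $w$, then $d\gamma(w)\neq0$. Take $h$ with vanishing $r$-jet at the corresponding point of $S$. There, $\partial^{r+1}(|x|^rh)$ is an arbitrary symmetric tensor annihilated by $\gamma$. Its contraction with $d\gamma(w)$ is the change in $dZ^r(w)$, and it is an arbitrary element of $\ker\iota_\gamma$. The unit tangent bundle of $H$ has dimension $2m-3<N_{m-1}$, so we can make $Z^r$ an immersion.

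If $Z^r(u)=Z^r(u')$ with $u\neq u'$, then $\gamma(u)\neq\gamma(u')$. So $h$ changes the difference arbitrarily. Since $2m-2<N_m$, we can make $Z^r$ injective.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ball}}

Let $\phi$ be a neat integral embedding and set $H=\partial M$. We deform $\phi$ until it is vertical outside a collar. What we do on the collar will depend only on the germ of $\phi$ along $H$ and on the choice of a thin enough collar.

\subsubsection{Inserting a neck}

The preimage of a thin annulus along $S$ is a collar of $H$. On it, $\phi$ is a family of embedded slices $\psi_\tau:H\to J^r(S,F)$. Choose a closed interval $I$ in the interior of the range of $\tau$, and a point $\tau_0\in I$. Lemma \ref{lem:goodSlice} gives a function $h$ such that $\psi=\psi_{\tau_0}+j^rh$ has $Z^r$ embedded. Let $s$ be the increasing affine function of $\tau$ that maps $I$ onto $[-1,1]$.

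Replace $\psi_\tau$ by
\[
\psi_{\kappa(\tau)}+\beta(\tau)\,j^rh+b(\tau)\,e .
\]
Here $(\kappa,\beta,b)$ equals $(\tau,0,0)$ near both ends of the collar and $(\tau_0,1,s)$ near $I$, and $be$ denotes the jet of a constant function on $S$. Linear interpolation of $(\kappa,\beta,b)$ keeps all the slices embedded. By Lemma \ref{lem:families}, the replacement is therefore an isotopy.

We now have a \textbf{neck} $H\times[-1,1]$, with coordinates $(u,s)$, whose slices are $\psi+se$. On it $ds/d\tau$ is a positive constant $a_*$.

\subsubsection{Stretching the neck}

Let $a$ be a positive function on $[-1,1]$ that equals $a_*$ near the endpoints. Let $R$ be the solution of $aR'=R$ for which $R(1)$ is the outer radius of the neck. Define $\phi^a$ as follows:
\begin{itemize}
\item Outside the neck, towards $H$, it is unchanged.
\item On the neck, it places the slice $\psi+se$ over the sphere of radius $R(s)$.
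\item On the rest of $M$, it is the old map followed by the dilation that takes the old inner radius to $R(-1)$.
\end{itemize}
The three parts fit together smoothly, and they lie over disjoint ranges of radii. So $\phi^a$ is a neat integral embedding, and all these embeddings are isotopic. Since $\partial_\tau=a\partial_s$, on the neck we have
\begin{equation}\label{eq:neck}
f=R(s)\gamma(u),\qquad
z^i=R(s)^{r-i}\Big(Z^i(u)+\sum_{k=0}^i\big((a\partial_s)^ks\big)\,T_{i,k}(\gamma(u))\Big).
\end{equation}
Here the $T_{i,k}:S\to\Sym^i(B,F)$ are fixed smooth maps, obtained by differentiating $|x|^rb(\log|x|)e$ for a general function $b$. In particular $T_{r,0}=\partial^r(|x|^re)$.

\subsubsection{The infinitely stretched neck}

Choose $a_0$ equal to $s^2$ near $0$, equal to $a_*$ near $\pm1$, and positive for $s\neq0$. The corresponding solution $R_0$ is a multiple of $\exp(-1/s)$ for small $s>0$, and we set it to zero for $s\leq0$. Formula \eqref{eq:neck}, together with the dilation $\delta_0$, defines a smooth map $\phi^{a_0}$.

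Let $M_-$ be the union of $\{s\leq0\}$ and the part of $M$ inside the neck. On $M_-$, the map $\phi^{a_0}$ is a vertical map $\nu:M_-\to V$. On the complement it is an integral embedding whose base map misses the origin.

We have $(a_0\partial_s)^ks=k!\,s^{k+1}$ near $s=0$. Hence, along $s=0$,
\[
\nu=Z^r,\qquad \partial_s\nu=\partial^r(|x|^re)(\gamma).
\]
The second tensor takes the value $r!\,e$ on $(\gamma,\dots,\gamma)$. By \eqref{eq:cone} it is not in the image of $dZ^r$. So $\nu$ is an immersion along $H\times\{0\}$, and it embeds $A=H\times[-c,0]$ for some small $c>0$.

\subsubsection{Passing to the limit}

Choose $\chi\geq0$ supported in $(-c,c)$ and equal to $1$ near $0$. For $\varepsilon\in[0,1]$ set $a_\varepsilon=a_0+\varepsilon\chi$, and write $R_\varepsilon$ for the corresponding radius. We claim that $R_\varepsilon(s)$ is smooth in $(\varepsilon,s)$ up to $\varepsilon=0$. For $\varepsilon>0$,
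\[
R_\varepsilon(s)=R(1)\exp\Big(-\int_s^1\frac{d\sigma}{a_\varepsilon(\sigma)}\Big).
\]
Each of its derivatives is bounded by a constant times $R_\varepsilon(s)/\min_{\sigma\geq s}a_\varepsilon(\sigma)^k$, for some $k$. As $R_\varepsilon$ is increasing, it is enough to bound $R_\varepsilon/a_\varepsilon^k$.

On a small interval $[-s_k,s_k]$, independent of $\varepsilon$, the logarithmic derivative of this quotient is $(1-2ks)/a_\varepsilon>0$. So there the quotient is at most its value at $s_k$. Outside the open interval, $a_\varepsilon$ is bounded away from zero. All derivatives are thus bounded, and $R_\varepsilon\to R_0$ by monotone convergence. This proves the claim. By \eqref{eq:neck}, the family $\phi^{a_\varepsilon}$ is smooth.

On $M_-\setminus A$, each $\phi^{a_\varepsilon}$ is a dilation of $\phi^{a_1}$, so $\nu=z^r\circ\phi^{a_1}$ there. Apply Proposition \ref{prop:gp}(b) to $\phi^{a_1}|_{M_-}$, $\nu$ and $A$. It perturbs $\phi^{a_1}$ on $M_-\setminus A$ so that $\nu$ becomes an embedding. On that set, redefine $\phi^{a_\varepsilon}$ as the same dilation of the perturbed map. Now $\phi^{a_\varepsilon}$ is a neat integral embedding for every $\varepsilon$, including $\varepsilon=0$.

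\subsubsection{Conclusion}

For (b), deform both embeddings as above, making the same choices on the collar. The results agree outside $M_-\setminus A$. On $M_-$ they are embeddings into $V$ that agree on $A$. Since $N_m>2m+1$, Whitney's theorem joins them by an isotopy in $V$, fixed near $\partial M_-$. This isotopy is integral. It misses the rest of $M$, which does not lie over the origin.

For (a), the construction on the collar uses only the given germ, and it defines $\phi^{a_0}$ on $\{s\geq-c\}$. By Whitney's theorem, the germ of $\nu$ along $\partial M_-$ extends to an embedding $M_-\to V$. This completes the extension. \hfill$\Box$

\section{Fillings in low dimensions}\label{sec:low}

We need the existence statement in all dimensions:

\begin{proposition}\label{prop:filling}
Suppose that $r+\ell\geq4$. For every $m\geq0$, each neat germ extends to a neat integral embedding.
\end{proposition}

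If $m=0$, we choose distinct points of $F$. By Lemma \ref{lem:numbers} and Proposition \ref{prop:ball}, the cases left are $m=1$, and $m=2$ with $\ell=1$. It is enough to extend the germ to a neat integral immersion that is injective on each fibre component. Proposition \ref{prop:gp}(a), with $A$ a closed collar, then gives an embedding.

\subsection{Lifts in corank one}

Suppose that $f(x',u)=(x',\Gamma(x',u))$, with $x'\in\R^{m-1}$ and $u\in\R$. Write $\zeta$ for the pure derivative of order $r$ in the last base coordinate. Set $\zeta=ue$ and integrate $r$ times against $\partial_u\Gamma\,du$, starting from zero at $u=0$. This gives a family of immersed integral curves. By Lemma \ref{lem:families} it defines an integral immersion over $f$, the \textbf{standard lift}.

Suppose that $p$ is isolated in its fibre. Then a lift defined near $p$ can be \textbf{cut off}: we multiply it by a function $\chi\geq0$ on the base, with small support and positive at $f(p)$, and we extend by zero. For $w\in\ker df$, this multiplies $dz^r(w)$ by $\chi\circ f$, because the lower $z^i$ have zero derivative along $w$.

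\subsection{Curves}\label{ssec:curves}

Extend the base map to a Morse function $M\to[-1,1]$ that reaches the endpoints only on $\partial M$. Cut off the given germ, keeping it unchanged near $\partial M$. Add a cut off standard lift at each critical point, all with disjoint supports. The sum is an integral immersion, and its base map has finite fibres. Note that the sign of each standard lift can be chosen freely.

\subsection{A model that changes sign}

Now let $m=2$ and $\ell=1$. Over the locus where $f$ has corank one we have the line bundle
\[
L=\Hom\big(\ker df,\ \Sym^r(\coker df,\R)\big).
\]
By \eqref{eq:isotropy}, each integral lift of $f$ defines a section $dz^r|_{\ker df}$ of $L$. The lift is immersed exactly where this section is non-zero. The sign of the section is thus an obstruction to filling. Outside the contact case, points of corank two remove it:

\begin{lemma}\label{lem:model}
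Let $r\geq2$. There is an integral immersion $\R^2\to J^r(\R^2,\R)$ such that:
\begin{itemize}
\item It is injective on each fibre component.
\item Outside $(-2,2)^2$, its base map is the fold $(u,v)\mapsto(u,v^2)$.
\item Along $\{v=0,\ \pm u\geq2\}$, the tensor $\partial_vz^r$ is a positive multiple of $\pm dx_2^r$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\Gamma(u,x_2)$ equal to $ux_2$ on $[-1,1]^2$ and to $u$ outside $(-2,2)^2$. Let $\hat\phi$ be the standard lift of $(u,x_2)\mapsto(\Gamma,x_2)$, where now $\zeta=\partial_1^ry=u$. Substituting $x_2=v^2$ gives an integral map $\phi'$ over $f=(\Gamma(u,v^2),v^2)$. It is even in $v$.

Let $\mu:\R\to\R$ satisfy $\mu(u)=\pm1$ for $\pm u\geq1/2$ and vanish only at $0$, with $\mu'(0)\neq0$. For $x_2>0$ set $k(x_1,x_2)=x_2^{r+1/2}\mu(x_1/x_2)$. For $|v|<1$, define $\phi''$ over $f$ by
\[
z^i=v^{2r+1-2i}\,(\partial^ik)(u,1).
\]
This map is integral. Indeed, take $v\neq0$. If $|u|<1$, the map is $\operatorname{sign}(v)\,j^rk\circ f$ by homogeneity. If $\pm u>1/2$, it is $\pm\operatorname{sign}(v)\,j^r(x_2^{r+1/2})\circ f$.

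Our model is $\phi=\phi'+\chi(x_2)\phi''$, where $\chi$ is a bump function equal to $1$ near $0$. Its component $\zeta$ is $u+\chi(v^2)\,v\,\mu^{(r)}(u)$. If the support of $\chi$ is small, then $\partial_u\zeta>0$. As $x_2=v^2$, it follows that $\phi$ is injective on fibre components, and that it is an immersion where $v\neq0$.

Along $v=0$ we have $\partial_uz^r\neq0$ and $\partial_vz^r=(\partial^rk)(u,1)$. If $\pm u>1/2$, the latter is a positive multiple of $\pm dx_2^r$. Its $\zeta$-component vanishes, so it is independent of $\partial_uz^r$.

If $|u|<1$, applying \eqref{eq:isotropy} to $\hat\phi$ shows that the vector $(u,1)$ annihilates $\partial_uz^r$. On the other hand, Euler's identity gives
\[
\iota_{(u,1)}(\partial^rk)(u,1)=\tfrac32\,(\partial^{r-1}k)(u,1).
\]
If this vanished, so would all lower derivatives of $k$ at $(u,1)$, by the same identity. Since $r\geq2$, we would get $\mu(u)=\mu'(u)=0$, which is false. So the two tensors are independent here too, and $\phi$ is an immersion.
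\end{proof}

\subsection{Surfaces}

We finish the proof of Proposition \ref{prop:filling}.

\subsubsection{Preparing the boundary}

Near $\partial M$ the germ is a family of embedded slices, each a union of closed curves in $J^r(S^1,\R)$. Fix one slice. Let $\gamma$ be its base map and $\zeta$ its top derivative with respect to the angle. On each circle $\zeta$ has a critical point. Since $(\gamma,\zeta)$ is an immersion, $\gamma$ embeds an arc around that point.

Choose a Morse map $\gamma_1$, close to $\gamma$ and equal to it on these arcs, and let $\gamma_t$ interpolate linearly. Integrate $(\gamma_t,\zeta)$ once around each circle, starting on the arc with the old values. On returning, the result differs from the old curve by the jet of a small polynomial in the angle. We cut this difference off along the arc, where the curve is graphical.

We obtain a path of integral curves close to the given slice, and hence embedded. We insert this path in the collar using Lemma \ref{lem:families}, and we shrink $D$. We may thus assume that the germ is a cone over a slice whose base map is Morse.

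\subsubsection{Choosing the base map}

By Whitney's theorem on maps into the plane \cite{GG}, the base map extends to a map $f:M\to D$ with only folds and cusps, and with $f^{-1}(S)=\partial M$. Its fibres are finite. Its critical locus $\Sigma$ is a compact $1$-manifold, and the germ orients $L$ near $\partial\Sigma$.

Remove one interior fold point from each component of $\Sigma$. The orientation extends over what remains. Put back those points across which it also extends. Around each of the others, choose coordinates in which $f=(u,v^2)$. This normal form is invariant under rescaling, so the charts can be taken as large as we need. In each chart, replace $f$ by the base map of Lemma \ref{lem:model}. Choose the sign of the model lift so that it induces the chosen orientation of $L$ outside the modified square.

\subsubsection{Choosing the lift}

Cut off the boundary germ and the model lifts by non-negative functions on the base. We ask that the supports be disjoint, and that the lifts be unchanged near $\partial M$ and near the modified squares. At each other point of $\Sigma$, take a cut off standard lift with the correct sign, supported away from $\partial M$ and from the squares. Finitely many of these, with the previous lifts, cover $\Sigma$.

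Let $\phi$ be the sum of this finite collection. Outside the squares, its section of $L$ is a sum of non-negative sections, at least one of which is positive. Near the squares, $\phi$ is the model. So $\phi$ is an immersion. Each fibre component is a point or lies in a square, so $\phi$ is injective on it. \hfill$\Box$

\section{The classification}\label{sec:global}

We return to $\pi:Y\to X$, with $\dim X=n$, and we let $M$ be a closed $n$-manifold. We fix metrics on $X$ and $Y$.

\subsection{Levelled maps}

We call a map $g:M\to Y$ \textbf{levelled} if it is constant on each component of each fibre of $\pi\circ g$. Fronts of integral maps are levelled, by Lemma \ref{lem:fibres}.

Generic maps are levelled as well. Indeed, by multijet transversality \cite{GG}, each fibre of a generic map between $n$-manifolds contains at most $n$ critical points. In a generic path it contains at most $n+1$. Regular points are isolated in their fibres, so the fibres are countable and their components are points. The perturbation can be made on any open subset of $M$ or of $M\times[0,1]$, keeping the complement fixed. Then every fibre component that meets the open set is a point.

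\begin{lemma}\label{lem:levelled}
Let $(g_t)_{t\in[0,1]}$ be a continuous family of levelled maps. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $P\subset M$ is connected and $\pi g_t(P)$ has diameter less than $\delta$, then $g_t(P)$ has diameter less than $\varepsilon$.
\end{lemma}
\begin{proof}
Otherwise, take a Hausdorff limit of the closures of counterexamples. It is a connected set on which some $\pi\circ g_t$ is constant and $g_t$ is not.
\end{proof}

\subsection{Existence}

Taking $C$ and $U$ empty in the following statement gives Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:extension}
Suppose that $r+\ell\geq4$. Let $g:M\to Y$ be smooth, let $C\subset Y$ be closed, and let $U\supset C$ be open. Let $\phi:g^{-1}(U)\to J^r(Y)$ be an injective integral immersion with front $g$. Then there is an integral embedding of $M$ that agrees with $\phi$ near $g^{-1}(C)$ and whose front is arbitrarily $C^0$-close to $g$.
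\end{theorem}

We prove it by induction over the skeleta of a triangulation of the base.

\subsubsection{Setup}

Choose closed sets $C_{-2}\supset C_{-1}\supset\dots\supset C_n=C$ inside $U$, each a neighbourhood of the next. Set $A_j=g^{-1}(C_j)$. Perturb $g$ slightly outside $A_{-2}$ so that it is generic there. Then $g$ is levelled, and $g(A_j)$ is at positive distance from $g(M\setminus A_{j-1})$.

Fix a fine smooth triangulation of $X$, with skeleta $X^{(j)}$. We will move it slightly at each step. Below, \emph{small} means tending to zero with the mesh. We construct smooth maps $g_j:M\to Y$, with $f_j=\pi\circ g_j$, and maps $\phi_j$ such that:
\begin{itemize}
\item $\phi_j$ is an injective integral immersion with front $g_j$, defined near the compact set $K_j=A_j\cup f_j^{-1}(X^{(j)})$.
\item $\phi_j=\phi$ near $A_j$.
\item The distance between $g_j$ and $g$ is small.
\end{itemize}
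We start with $g_{-1}=g$ and $\phi_{-1}=\phi$. Since $K_n=M$, the map $\phi_n$ is the desired embedding. In step $j$ we treat the finitely many $j$-simplices that meet $f_{j-1}(M)$, each in the same way.

\subsubsection{Choosing a disc}

Let $\sigma$ be a $j$-simplex. Take a thin tubular neighbourhood of its interior, with coordinates $(x,w)\in\R^j\times\R^{n-j}$ in which the interior is $\{w=0\}$. The map $\phi_{j-1}$ is defined on the preimage of a neighbourhood of $\partial\sigma$. So it is defined over the part of $\sigma$ outside some large ball in $\R^j$.

Push $\sigma$ to a nearby level of $w$ over a still larger ball, by an isotopy supported in the tubular neighbourhood. By Sard's theorem and Lemma \ref{lem:genericSlices}, we can choose the level so that it is transverse to $f_{j-1}$ and the slice of $\phi_{j-1}$ over it is injective. We rename this level $\{w=0\}$.

By the same lemma, we can choose a round ball $D$ between the previous two such that $\partial D$ is also transverse and has injective slice. Then $\phi_{j-1}$ is defined over the closure of $\sigma\setminus D$.

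\subsubsection{Filling}

Call the components of the compact $j$-manifold $f_{j-1}^{-1}(D)$ \emph{pieces}. A piece has small image under $\pi\circ g$. By Lemma \ref{lem:levelled}, it has small image under $g$, and hence under $g_{j-1}$.

A piece that meets $A_j$ therefore lies in $A_{j-1}$. On these pieces we keep $\phi_{j-1}$. For any other piece $P$, choose a small fibred chart that contains $g_{j-1}(P)$ and whose base contains the tubular neighbourhood. In this chart, the slice of $\phi_{j-1}$ is a neat germ along $\partial P$. Extend it over $P$ using Proposition \ref{prop:filling}.

Together with the slices of the kept pieces, this gives an integral immersion $f_{j-1}^{-1}(D)\to J^r(Y|_D)$ that is injective on each piece. We make it injective using Proposition \ref{prop:gp}(a), taking for $A$ the union of the kept pieces and a thin closed collar.

\subsubsection{Thickening}

Let $P$ be a piece that we have filled. By transversality, it has a neighbourhood $P\times\{|w|\leq c\}$ in $f_{j-1}^{-1}(D\times\R^{n-j})$ on which $f_{j-1}$ preserves $w$. We can arrange that, near $\partial P$, the radius $\rho=|x\circ f_{j-1}|$ is a collar coordinate of $P$ independent of $w$. Take $c$ so small that this tube misses $A_j$ and the other tubes, and that its image stays in the fibred chart.

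On a thin collar, $\phi_{j-1}$ is a family of slices $\psi_{\rho,w}$ defined on $\partial P$. Replace it by $\psi_{\rho,\chi(\rho)w}$, where $\chi$ is $1$ near the outer end of the collar and $0$ near the inner end. Near the inner end, the slices over $D\times\{w\}$ no longer depend on $w$. So they extend over the rest of $P$ as copies of the filling.

Lemma \ref{lem:families} gives an integral immersion of the tube. It agrees with $\phi_{j-1}$ near $\partial P\times\{|w|\leq c\}$, and its slice at $w=0$ is the filling. Use it as $\phi_j$ near $P$. On the tube, define $g_j$ by interpolating linearly in the chart between its front, for $w$ near $0$, and $g_{j-1}$, for $|w|$ near $c$. Elsewhere we keep $\phi_{j-1}$ and $g_{j-1}$.

\subsubsection{Checking the claimed properties}

Both maps in the interpolation preserve $w$ and lie over $D\times\{w\}$. So the preimage of $X^{(j)}$ has not changed. The map $\phi_j$ is injective on the part of $K_j$ over each disc $D$, because its slice is. On the rest of $K_j$ it equals $\phi_{j-1}$. An immersion that is injective on a compact set is injective near it. Finally, $g_j$ differs from $g_{j-1}$ only away from $A_j$ and within small charts. This proves Theorem \ref{thm:extension}. \hfill$\Box$

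\subsection{Uniqueness}

We now prove Theorem \ref{thm:main}(b). By Lemma \ref{lem:numbers}, condition \eqref{eq:range} holds for $m=n$. Isotopic embeddings have homotopic fronts. Conversely, let $(g_t)_{t\in[0,1]}$ be a homotopy through smooth maps between two fronts. We make it generic for $0<t<1$, so that every $g_t$ is levelled.

\subsubsection{Choosing a cover}

Let $Y_0$ be the union of the images of the $g_t$. Around each of its points, choose a fibred chart $\R^n\times F$ centred at that point. By Lemma \ref{lem:levelled}, after rescaling $\R^n$ the point has a relatively compact open neighbourhood $U\subset\frac14D\times F$ with the following property, for all $t$:
\begin{itemize}
\item[$(*)$] If a connected set meets $g_t^{-1}(U)$ and is mapped into $2D$ by $\pi\circ g_t$, then $g_t$ maps it into $2D\times\{|y|\leq1\}$.
\end{itemize}
Cover $Y_0$ by finitely many such sets $U_1,\dots,U_q$.

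\subsubsection{Local moves}\label{sssec:moves}

We claim that there is $\varepsilon>0$ with the following property. If two integral embeddings have fronts $\varepsilon$-close to $g_t$, and they agree outside $g_t^{-1}(U_i)$ for some $i$, then they are isotopic.

Work in the chart of $U_i$. For small $\varepsilon$, both base maps send $g_t^{-1}(U_i)$ into $\frac12D$. Choose $\lambda\in(1/2,1)$ such that the sphere of radius $\lambda$ is transverse to them and has injective slice (Lemma \ref{lem:genericSlices}). The two base maps have the same preimage of $\lambda D$. Let $P$ be the union of its components that meet $g_t^{-1}(U_i)$. By $(*)$, both fronts map $P$ into the chart, again for small $\varepsilon$.

The two restrictions to $P$ are thus neat embeddings over $\lambda D$ with the same germ along $\partial P$. Proposition \ref{prop:ball}(b) joins them by an isotopy, which we extend to $M$ as a constant. The result is a path of integral immersions.

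Over the interior of $\lambda D$, each fibre component lies in $P$ or in its complement. Over the other points nothing has moved. So the immersions are injective on fibre components. Since $N_{n+1}>2n+1$, Proposition \ref{prop:gp}(a) turns the path into an isotopy with the same endpoints.

\subsubsection{Fragmentation}\label{sssec:fragment}

Next we claim that there is $\varepsilon'>0$ such that any two integral embeddings $\phi$ and $\phi'$ with fronts $\varepsilon'$-close to the same $g_t$ are isotopic.

Choose open sets $U_i\Supset U_i^i\Supset U_i^{i+1}\Supset\dots\Supset U_i^q$ such that the $U_i^q$ still cover $Y_0$. Set $W_i=U_1^i\cup\dots\cup U_i^i$ and $W_0=\emptyset$. Starting from $\phi^0=\phi$, we construct integral embeddings $\phi^1,\dots,\phi^q$ such that:
\begin{itemize}
\item $\phi^i=\phi^{i-1}$ outside $g_t^{-1}(U_i)$.
\item $\phi^i=\phi'$ on $g_t^{-1}(W_i)$.
\item The distance from the front of $\phi^i$ to $g_t$ tends to zero with $\varepsilon'$, uniformly in $t$.
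\end{itemize}
Then $\phi^q=\phi'$, and the claim follows from Subsection \ref{sssec:moves}.

Fix a function $\beta:Y\to[0,1]$ that is compactly supported in $U_i$ and equals $1$ near $\overline{U_i^i}$. Let $g$ interpolate linearly, in the chart of $U_i$, between the fronts of $\phi^{i-1}$ and $\phi'$, giving weight $\beta\circ g_t$ to the latter. Let $O_0$ and $O_1$ be the interiors of $\{\beta=0\}$ and $\{\beta=1\}$, and set $O=W_{i-1}\cup O_0\cup O_1$.

On $g_t^{-1}(O)$, the map $g$ is the front of an integral immersion. This immersion equals $\phi^{i-1}$ on $g_t^{-1}(W_{i-1}\cup O_0)$ and $\phi'$ on $g_t^{-1}(W_{i-1}\cup O_1)$. It is injective for small $\varepsilon'$, because $O_0$ and $O_1$ are at positive distance.

The closed set $E=\overline{W_i}\cup(Y\setminus U_i)$ lies in $O$. Fix a closed neighbourhood $C$ of $E$, and an open set $U\supset C$ whose closure lies in $O$. For small $\varepsilon'$ we have
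\[
g_t^{-1}(E)\subset g^{-1}(C)\qquad\text{and}\qquad g^{-1}(U)\subset g_t^{-1}(O).
\]
Theorem \ref{thm:extension} now produces $\phi^i$.

\subsubsection{End of the proof}

Choose times $0=t_0<\dots<t_k=1$ such that consecutive maps $g_{t_i}$ are $\varepsilon'/2$-close. For each interior time, Theorem \ref{thm:extension} gives an integral embedding whose front is $\varepsilon'/2$-close to $g_{t_i}$. At the endpoints we use the two given embeddings. Consecutive embeddings in this sequence are isotopic by Subsection \ref{sssec:fragment}. This completes the proof of Theorem \ref{thm:main}. \hfill$\Box$

\section{The role of higher singularities}\label{sec:higher}

We close with two elementary observations. They show that Theorem \ref{thm:main} cannot be reduced to corank one, either by perturbing the embeddings or by restricting the isotopies.

\subsection{They are stable}

\begin{proposition}\label{prop:stable}
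Let $n,r\geq2$. There is an integral embedding $\R^n\to J^r(\R^n,F)$ such that every integral map $C^1$-close to it on the unit ball has a point of corank two.
\end{proposition}
\begin{proof}
For $n=2$, use a complex coordinate $t$ and lift the front $x=t^2$, $y=\operatorname{Re}(t^{2r+1})\,e$. Then $z^r$ is a non-zero constant times $\operatorname{Re}(t\,dx^r)\,e$, so the lift is an embedding. Its tangent plane at $0$ consists of trace-free tensors. It therefore contains no non-zero tensor $\lambda^r\otimes e'$ with $\lambda\in B^*$ and $e'\in F$. This is an open condition on planes.

By \eqref{eq:isotropy}, the tangent plane at a point of corank one contains such a tensor. So, on a fixed small disc, nearby integral maps have no points of corank one. Along the boundary of the disc, $df$ is close to multiplication by $2t$, which is a non-contractible loop of invertible maps. Hence $df$ is singular somewhere inside, and there it has corank two.

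For $n>2$, take the product with $\R^{n-2}$ and apply this argument to a slice.
\end{proof}

\subsection{They change the classification}

\begin{proposition}\label{prop:maslov}
Let $n\geq3$, and let $r\geq3$ be odd. There are infinitely many integral embeddings $S^1\times S^{n-1}\to J^r(\R^n,\R)$ of corank at most one, no two of which are isotopic through embeddings of corank at most one. All of them are isotopic as integral embeddings.
\end{proposition}
\begin{proof}
Let $p\in B^*$ be obtained by taking $(r-1)/2$ traces of $z^r$. For any integral map, $(f,p)$ is a lagrangian map into $T^*B$, with the full trace of $z^{r-1}$ as a primitive. Consider an integral immersion at a point of corank one. For a non-zero $w\in\ker df$ we have $dz^r(w)=\pm\lambda^r$ with $\lambda\neq0$, and so $dp(w)=\pm|\lambda|^{r-1}\lambda\neq0$. In corank at most one, $(f,p)$ is therefore a lagrangian immersion, and its Maslov class is an isotopy invariant.

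Subsection \ref{ssec:curves} gives closed embedded integral curves over $(0,\infty)$ with any Morse base map, and with any sign of the derivative of $\zeta$ at each fold. Regard the base coordinate as the radius in $\R^n$, and take the constant family over $S^{n-1}$. The Maslov class of the resulting embedding, evaluated on $S^1$, is the signed count of the folds. It can be any even integer. The last claim follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
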